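\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\covol}{covol}

\title{On spectral sets and tiles that are not Gabor windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d \geq 2$, we construct a spectral set and a translational tile whose indicator functions do not generate a Gabor orthonormal basis for any set of time-frequency shifts. This gives a negative answer to a question of Iosevich and Mayeli.
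\end{abstract}

\maketitle

\section{Introduction}
The Gabor system generated by a function $g \in L^2(\R^d)$ and a countable set $\Lambda \subseteq \R^{2d}$ is the family $\pi(\Lambda)g = \{\pi(\lambda) g\}_{\lambda \in \Lambda}$, where
\begin{equation}\label{eq:gabor}
\pi(x,\xi) g(t) = e^{2\pi i \xi \cdot t} g(t-x), \quad t \in \R^d.
\end{equation}
For a bounded measurable set $E \subseteq \R^d$ of positive measure, put $g_E = |E|^{-1/2}\one_E$. We call $E$ a \emph{Gabor window} if $\pi(\Lambda) g_E$ is an orthonormal basis for $L^2(\R^d)$ for some $\Lambda$. Recall that $E$ is a \emph{tile} if some family of its translates partitions $\R^d$ up to a null set, and that $E$ is \emph{spectral} if $L^2(E)$ has an orthogonal basis $\{e^{2\pi i s \cdot t}\}_{s \in S}$. Product sets $\Lambda = T \times S$ are well understood: $\pi(T \times S) g_E$ is an orthonormal basis exactly when $T$ is a tiling set and $S$ is a spectrum for $E$, see \cite{LW03, DL14a}. In particular, a set that is both a tile and spectral is a Gabor window.

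Much less is known without the product structure. Already the unit square generates bases in which the time shifts overlap \cite{GLW15}, so a Gabor window does not come with an evident tiling or spectrum. Sets that have been shown not to be Gabor windows include smooth symmetric convex bodies of nonvanishing curvature in dimensions $d \not\equiv 1 \pmod 4$ \cite{IM18}, nonsymmetric convex polytopes \cite{CL18}, and certain unions of two intervals \cite{AAK20}; see also \cite{LM19} for lattices $\Lambda$. None of these sets is a tile or spectral. On the other hand, Fuglede's conjecture \cite{Fu74} that these two properties are equivalent is false \cite{Ta04, KM06a, KM06b, FMM06, Zh26}. One may therefore hope that the freedom in choosing $\Lambda$ makes up for a missing tiling. This is the second of the three questions that conclude the paper \cite{IM18} of Iosevich and Mayeli.\footnote{The first asks whether a nonspectral set can be a Gabor window, and is not addressed here. The third was answered by Liehr \cite{Li26}.}

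\begin{question}[\cite{IM18}]\label{q:IM}
Let $E \subseteq \R^d$ be spectral. Is there a set $\Lambda \subseteq \R^{2d}$ such that $\pi(\Lambda) g_E$ is an orthonormal basis for $L^2(\R^d)$?
\end{question}

We show that the answer is negative, and that the same holds with tiles in place of spectral sets. The failure is moreover stable: it persists if the window is perturbed and if orthonormal bases are replaced by frames with bounds close to one.

\begin{theorem}\label{thm:main}
Let $d \geq 2$. There exist $\varepsilon > 0$, a spectral set $E_1 \subseteq \R^d$ and a tile $E_2 \subseteq \R^d$, both finite unions of unit cubes, with the following property. If $E \in \{E_1, E_2\}$ and $g \in L^2(\R^d)$ is a unit vector with $\|g - g_E\| \leq \varepsilon$, then there is no $\Lambda \subseteq \R^{2d}$ for which $\pi(\Lambda) g$ is a frame with bounds in $[1-\varepsilon, 1+\varepsilon]$. In particular, neither $E_1$ nor $E_2$ is a Gabor window.
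\end{theorem}

The sets are produced by a transference theorem (Theorem \ref{thm:transfer}), valid for all $d \geq 1$, whose input is any counterexample to Fuglede's conjecture in a finite abelian group with $d$ generators. For $d \geq 3$ we use the published examples of \cite{KM06b, FMM06}. The case $d = 2$ relies on the examples in the recent preprint \cite{Zh26}. In dimension one, where Fuglede's conjecture is open, the transference theorem has the following consequence.

\begin{corollary}\label{cor:line}
\begin{enumerate}[(i)]
\item If every spectral finite union of intervals in $\R$ is a Gabor window, then every spectral subset of a finite cyclic group is a tile.
\item All bounded tiles of $\R$ are Gabor windows if and only if all bounded tiles of $\R$ are spectral.
\end{enumerate}
\end{corollary}

The method also determines the Gabor windows among typical unions of cubes. Call a finite set $A \subseteq \Z^d$ \emph{sparse} if, for all $a, a', b, b' \in A$,
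\begin{equation}\label{eq:sparse}
(a - a') - (b - b') \in \{-1,0,1\}^d \; \Longrightarrow \; (a,a') = (b,b') \;\; \text{or} \;\; (a,b) = (a',b').
\end{equation}
This is a separated form of the Sidon property. For fixed $n$, the proportion of sparse sets among the $n$-element subsets of $\{1, \dots, R\}^d$ tends to one as $R \to \infty$.

\begin{theorem}\label{thm:sparse}
Let $A \subseteq \Z^d$ be nonempty and sparse. Then $A + [0,1)^d$ is a Gabor window if and only if it is both a tile and spectral.
\end{theorem}

The proofs use the idea by which Enstad and van Velthoven \cite{EV26} obtain the Calder\'on sum formula for wavelet systems, and which builds on \cite{ER25}. The frame inequality is passed from $\Lambda$ to every set $\Gamma$ in its hull, and is then integrated against an invariant measure. In \cite{EV26}, the covolume of the point set is known and the resulting inequality gives information on the generator. Here the point set is unknown and we argue in the opposite direction: the inequality bounds the covolume, and hence bounds from below the average number of points of $\Gamma$ in any region of phase space. We then construct sets $E$ and regions in which the points of every $\Gamma$ are forced to form a packing by translates of a given finite set, together with orthogonal families of characters on that set. The average is large enough only if some packing is a tiling and some orthogonal family is a basis.

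Two further ideas are borrowed. Counting orthogonal functions by means of a region on which their inner products cannot vanish goes back to work on spectra of cubes \cite{IP98, LRW00, Ko00}, and was applied to the Gabor systems of a cube in \cite{GLW15}. Passing from a finite group to $\R^d$ by repeating a set along a large grid is the device of \cite{Ta04, KM06a}. The new step is to make the finite set sparse beforehand, without changing whether it tiles or is spectral (Lemma \ref{lem:lift}). This rules out the cancellations between overlapping time shifts that make general Gabor bases hard to analyze.

Section \ref{sec:points} recalls the hull and the covolume of a point set. The averaged frame inequality is proved in Section \ref{sec:frames}, for arbitrary windows. Section \ref{sec:finite} treats sparse sets in finite groups, and the results stated above are derived in Section \ref{sec:windows}.

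\section{Point sets in phase space}\label{sec:points}
The material in this section is standard; see \cite[Appendix A]{BHP18}, \cite{ER25} and \cite[Section 2]{EV26}. Lebesgue measure is denoted by $|\cdot|$ and cardinality by $\#$.

\subsection{The hull}
A set $\Lambda \subseteq \R^{2d}$ is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$, and \emph{separated} if this holds for some $\delta > 0$. The closed subsets of $\R^{2d}$ form a compact metrizable space in the Chabauty--Fell topology. In this space, $\Lambda_n \to \Gamma$ means that each point of $\Gamma$ is a limit of points $\lambda_n \in \Lambda_n$, and that each accumulation point of such a sequence lies in $\Gamma$. The \emph{hull} of a separated set $\Lambda$ is the compact space
\[
\Omega(\Lambda) = \overline{\{\Lambda - z : z \in \R^{2d}\}},
\]
on which $\R^{2d}$ acts continuously by translations. If $\Lambda$ is $\delta$-separated, then so is every $\Gamma \in \Omega(\Lambda)$, and the periodization
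\[
\mathcal{P}F(\Gamma) = \sum_{\gamma \in \Gamma} F(\gamma), \quad \Gamma \in \Omega(\Lambda),
\]
of any $F \in C_c(\R^{2d})$ is continuous.

\subsection{Covolume}
Since $\R^{2d}$ is abelian, the hull carries a translation-invariant Borel probability measure $\nu$. The positive functional $F \mapsto \int \mathcal{P}F \, d\nu$ on $C_c(\R^{2d})$ is translation-invariant, so it is a multiple of the Lebesgue integral. This defines $\covol_\nu(\Lambda) \in (0,\infty]$ by
\begin{equation}\label{eq:covol}
\int_{\Omega(\Lambda)} \sum_{\gamma \in \Gamma} F(\gamma) \, d\nu(\Gamma) = \covol_\nu(\Lambda)^{-1} \int_{\R^{2d}} F(z) \, dz.
\end{equation}
By a monotone class argument, \eqref{eq:covol} holds for all Borel functions $F \geq 0$.

\section{Frame bounds, covolume and counting functions}\label{sec:frames}
A system $\pi(\Lambda) g$ is a \emph{frame} with bounds $0 < C_1 \leq C_2 < \infty$ if
\[
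C_1 \|f\|^2 \leq \sum_{\lambda \in \Lambda} |\langle f, \pi(\lambda) g \rangle|^2 \leq C_2 \|f\|^2, \quad f \in L^2(\R^d).
\]
Throughout this section, $g$ is a unit vector. In particular, $C_2 \geq 1$.

\subsection{Short-time Fourier transform}
We write $V_g f(z) = \langle f, \pi(z) g \rangle$. This function is continuous and satisfies $\|V_g f\|_{L^2} = \|f\|$, see \cite[Chapter 3]{Gr01}. Moreover, $|\langle \pi(w) f, \pi(z) g \rangle| = |V_g f(z - w)|$. For unit vectors $g$ and $h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:perturb}
|V_g g(z) - V_h h(z)| \leq 2 \|g - h\|, \quad z \in \R^{2d}.
\end{equation}

In \cite[Lemma 3.4]{EV26}, the lower frame bound is passed to the hull under a regularity assumption on the generator. We need it for one test vector only, and can place the regularity on that vector instead. Let $\varphi(t) = 2^{d/4} e^{-\pi |t|^2}$ be the normalized Gaussian.

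\begin{lemma}\label{lem:continuous}
Let $\Lambda$ be separated and let $\Phi = |V_g \varphi|^2$. Then $\mathcal{P}\Phi$ is continuous on $\Omega(\Lambda)$.
\end{lemma}
\begin{proof}
Let $H(z) = |V_\varphi \varphi(z)| = e^{-\pi |z|^2/2}$. The reproducing formula gives $|V_\varphi g| \leq |V_\varphi g| * H$, see \cite[Lemma 11.3.3]{Gr01}. As $\Phi(z) = |V_\varphi g(-z)|^2$ and $H$ is even, the Cauchy--Schwarz inequality yields $\Phi \leq \|H\|_{L^1} \, (\Phi * H)$. Therefore, for $\Gamma \in \Omega(\Lambda)$ and $R > 0$,
\[
\sum_{\gamma \in \Gamma, \, |\gamma| > R} \Phi(\gamma) \leq \|H\|_{L^1} \int_{\R^{2d}} \Phi(w) h_R(w) \, dw, \qquad h_R(w) = \sup_{\Gamma' \in \Omega(\Lambda)} \sum_{\gamma \in \Gamma', \, |\gamma| > R} H(\gamma - w).
\]
All sets in the hull are $\delta$-separated for one $\delta > 0$. Hence the functions $h_R$ are uniformly bounded and tend to zero pointwise as $R \to \infty$. Since $\Phi$ is integrable, the tails tend to zero uniformly in $\Gamma$. Thus $\mathcal{P}\Phi$ is a uniform limit of periodizations of functions in $C_c(\R^{2d})$.
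\end{proof}

\subsection{Frames}
The next theorem collects all that we use about frames. The first part holds for each set in the hull, and the second holds on average.

\begin{theorem}\label{thm:average}
Let $\pi(\Lambda) g$ be a frame with bounds $C_1 \leq C_2 < 2$. Then $\Lambda$ is separated, and the following assertions hold.
\begin{enumerate}[(i)]
\item If $\Gamma \in \Omega(\Lambda)$ and $\gamma, \gamma' \in \Gamma$ are distinct, then $|V_g g(\gamma - \gamma')|^2 \leq C_2 - 1$.
\item If $\nu$ is an invariant probability measure on $\Omega(\Lambda)$ and $X \subseteq \R^{2d}$ is a bounded Borel set, then
\[
\int_{\Omega(\Lambda)} \#(\Gamma \cap X) \, d\nu(\Gamma) \geq C_1 |X|.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The upper frame inequality for $f = \pi(\lambda') g$ shows that $1 + |V_g g(\lambda - \lambda')|^2 \leq C_2$ for distinct $\lambda, \lambda' \in \Lambda$. Since $V_g g$ is continuous, $V_g g(0) = 1$ and $C_2 < 2$, it follows that $\Lambda$ is separated.

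(i) Two distinct points of $\Gamma$ are limits of pairs of distinct points in translates of $\Lambda$. The claim follows from the preceding bound and the continuity of $V_g g$.

(ii) For $z \in \R^{2d}$, the lower frame inequality gives
\[
\mathcal{P}\Phi(\Lambda - z) = \sum_{\lambda \in \Lambda} |\langle \pi(z) \varphi, \pi(\lambda) g \rangle|^2 \geq C_1.
\]
By Lemma \ref{lem:continuous}, $\mathcal{P}\Phi \geq C_1$ on all of $\Omega(\Lambda)$. Integrating against $\nu$ and using \eqref{eq:covol} together with $\int \Phi = 1$, we obtain $\covol_\nu(\Lambda)^{-1} \geq C_1$. Now apply \eqref{eq:covol} to $F = \one_X$.
\end{proof}

\begin{remark}
The inequality $\covol_\nu(\Lambda)^{-1} \geq C_1$ is the analogue of the lower estimate in \cite[Theorem 3.5]{EV26}. In terms of Beurling density, it is known from \cite{BCHL06}.
\end{remark}

\section{Sparse sets in finite groups}\label{sec:finite}

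\subsection{Packings and orthogonal characters}
Let $A$ be a nonempty subset of a finite abelian group $G$. Denote by $p(A)$ the largest number of pairwise disjoint translates of $A$, and by $q(A)$ the largest number of characters of $G$ that are pairwise orthogonal in $\ell^2(A)$. Then $p(A) \leq \#G/\#A$ and $q(A) \leq \#A$. The set $A$ is a \emph{tile} if the first inequality is an equality, and \emph{spectral} if the second one is. Since $p(A) q(A)$ is an integer,
\begin{equation}\label{eq:gap}
p(A) q(A) \leq \#G - 1 \quad \text{unless $A$ is both a tile and spectral.}
\end{equation}

We use two elementary facts. First, the translates $A + t$, $t \in T$, partition $G$ if and only if $\#A \, \#T = \#G$ and $\widehat{\one_A} \, \widehat{\one_T}$ vanishes at every nontrivial character. Second, if $A$ lies in a subgroup $G'$, then $A$ is a tile (resp.\ spectral) in $G'$ if and only if it is so in $G$. This holds because each translate of $A$ lies in one coset of $G'$, and each character of $G'$ extends to $G$.

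\subsection{Sparse lifts}
Let $\Z_N = \Z/N\Z$ with $N \geq 2$. A set $A \subseteq \Z_N^d$ is called \emph{sparse} if it satisfies \eqref{eq:sparse}, with $\{-1,0,1\}^d$ read modulo $N$.

\begin{lemma}\label{lem:lift}
Let $A_0$ be a nonempty subset of a finite abelian group generated by $d$ elements. There exist $N \geq 2$ and a sparse set $A \subseteq \Z_N^d$ such that $A$ is a tile if and only if $A_0$ is, and $A$ is spectral if and only if $A_0$ is.
\end{lemma}
\begin{proof}
The given group embeds in $\Z_{N_0}^d$ for some $N_0$, so we may assume that $A_0 = \{a_1, \dots, a_n\} \subseteq \Z_{N_0}^d$. Choose a prime $P > \max\{N_0, 4 \cdot 3^n + 1\}$ and set $N = N_0 P$. Identify $\Z_N^d$ with $\Z_{N_0}^d \times \Z_P^d$ by reduction modulo $N_0$ and $P$. With $e_1$ the first basis vector and $m_j = 2 \cdot 3^j$, define
\[
A = \{(a_j, m_j e_1) : 1 \leq j \leq n\}, \qquad A^\flat = A_0 \times \{0\}.
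\]

We first check that $A$ is sparse. If four elements of $A$ with indices $i, j, k, l$ satisfy the hypothesis of \eqref{eq:sparse}, then $m_i - m_j - m_k + m_l$ is congruent to $-1$, $0$ or $1$ modulo $P$. This integer is even and has modulus less than $P - 1$, so it is zero. Thus $3^i + 3^l = 3^j + 3^k$. By uniqueness of expansions in base three, $(i,j) = (k,l)$ or $(i,k) = (j,l)$.

If $T_0$ is a tiling set for $A_0$, then $T_0 \times \Z_P^d$ is a tiling set for $A$. Characters of $\Z_{N_0}^d$ that are orthogonal on $A_0$, extended trivially to the second factor, are orthogonal on $A$. Hence $A$ inherits both properties from $A_0$.

For the converse, we claim that each zero of $\widehat{\one_A}$ is a zero of $\widehat{\one_{A^\flat}}$. Let $\chi$ and $\psi$ be characters of $\Z_{N_0}^d$ and $\Z_P^d$ with $\sum_j \chi(a_j) \psi(m_j e_1) = 0$. With $\zeta = e^{2\pi i/P}$, this reads
\[
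\sum_{h=0}^{P-1} c_h \zeta^h = 0, \qquad c_h = \sum_{j \,:\, \psi(m_j e_1) = \zeta^h} \chi(a_j) \in \Q(e^{2\pi i/N_0}).
\]
As $P \nmid N_0$, the minimal polynomial of $\zeta$ over this field is $1 + x + \dots + x^{P-1}$. All coefficients $c_h$ are therefore equal. One of them is an empty sum because $n < P$, so they all vanish. Thus $\sum_j \chi(a_j) = 0$, which proves the claim.

By the claim, characters that are orthogonal on $A$ are orthogonal on $A^\flat$. Since $\#A = \#A^\flat$, the Fourier criterion for tilings also shows that each tiling set for $A$ is one for $A^\flat$. Finally, $A^\flat$ is a copy of $A_0$ in the subgroup $\Z_{N_0}^d \times \{0\}$. So if $A$ is a tile or spectral, then so is $A_0$.
\end{proof}

\section{Gabor windows built from sparse sets}\label{sec:windows}
Write $Q = [0,1)^d$ and $I_m = \{0, \dots, m-1\}^d$. We identify a nonempty set $A \subseteq \Z_N^d$ with its set of representatives in $I_N$, and put $\widehat{\one_A}(s) = \sum_{a \in A} e^{-2\pi i a \cdot s/N}$ for $s \in \Z^d$. For an integer $M \geq 1$, define
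\begin{equation}\label{eq:E}
B = N I_M + Q, \qquad E = A + B.
\end{equation}
The set $E$ is a disjoint union of $M^d \, \#A$ unit cubes. The following lemma is well known from \cite{Ta04, KM06a}; we recall the short proof.

\begin{lemma}\label{lem:inherit}
If $A$ is a tile (resp.\ spectral) in $\Z_N^d$, then $E$ is a tile (resp.\ spectral) in $\R^d$.
\end{lemma}
\begin{proof}
If $T \subseteq I_N$ is a tiling set for $A$, then each point of $\Z^d$ lies in $A + T + N\Z^d$ in exactly one way. Splitting $N\Z^d$ as $N I_M + NM\Z^d$ shows that $T + NM\Z^d$ is a tiling set for $E$.

Let $S \subseteq I_N$ index an orthogonal basis of characters for $\ell^2(A)$, and put $\Sigma = N^{-1} S + (NM)^{-1} I_M$. Two exponentials with frequencies in $\Sigma$ are orthogonal on $A + N I_M$. Indeed, the sum over $N I_M$ vanishes if their components in $I_M$ differ, and the sum over $A$ vanishes otherwise. By counting, they form a basis for $\ell^2(A + N I_M)$. Now identify $L^2(E)$ with $\ell^2(A + N I_M) \otimes L^2(Q)$. For each $\sigma \in \Sigma$, the frequencies $\sigma + \Z^d$ give an orthogonal basis for $L^2(Q)$. Hence $\Sigma + \Z^d$ is a spectrum for $E$.
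\end{proof}

Sparseness makes the relevant values of $V_{g_E} g_E$ factor. For $j \in \Z^d$ with $\|j\|_\infty < M$, $u \in (-1,1)^d$ and $\xi \in \R^d$, set
\[
\beta_j(u,\xi) = \frac{1}{|E|} \prod_{i=1}^d \bigg| \sum_{m=0}^{M - |j_i| - 1} e^{2\pi i m N \xi_i} \bigg| \, \bigg| \int_0^{1 - |u_i|} e^{2\pi i t \xi_i} \, dt \bigg| .
\]

\begin{lemma}\label{lem:factor}
Let $A \subseteq \Z_N^d$ be sparse, let $b, b' \in A$ and let $j, u, \xi$ be as above. Then
\[
|V_{g_E} g_E (b - b' + Nj + u, \xi)| =
\begin{cases}
\beta_j(u,\xi), & b \neq b', \\
\beta_j(u,\xi) \, \big| \sum_{a \in A} e^{-2\pi i a \cdot \xi} \big|, & b = b'.
\end{cases}
\]
\end{lemma}
\begin{proof}
Put $x = b - b' + Nj + u$. The number $V_{g_E} g_E(x,\xi)$ is $|E|^{-1}$ times the Fourier transform at $\xi$ of the indicator function of
\[
E \cap (E + x) = \bigcup_{a, a' \in A} (a + B) \cap (a' + B + x).
\]
If the term indexed by $(a,a')$ is nonempty, then the integer vector $(a - a') - (b - b')$ lies in $N\Z^d + (-2,2)^d$. By sparseness, $(a,a') = (b,b')$ when $b \neq b'$, and $a = a'$ when $b = b'$. Consequently, $E \cap (E + x)$ equals $b + B'$ in the first case and the disjoint union $A + B'$ in the second, where
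\[
B' = B \cap (B + Nj + u) = N \big( I_M \cap (I_M + j) \big) + \big( Q \cap (Q + u) \big).
\]
The last equality uses $N \geq 2$. Since $|\widehat{\one_{B'}}(\xi)| = |E| \, \beta_j(u,\xi)$, the lemma follows.
\end{proof}

We next introduce the regions of phase space in which points will be counted. For $M \geq 2$, $0 < r < 1$ and $k \in I_N$, let
\[
X_k = \big( k + N I_{M-1} + [0,r]^d \big) \times \Big( \tfrac{1}{N} I_N + \big[0, \tfrac{r}{NM}\big]^d \Big), \qquad X = \bigcup_{k \in I_N} X_k.
\]
The sets $X_k$ are pairwise disjoint, and
\begin{equation}\label{eq:volume}
|X| = N^d (1 - 1/M)^d \, r^{2d}.
\end{equation}
Let $\eta$ be the smallest nonzero value of $|\widehat{\one_A}|$ on $\Z^d$. Note that $\eta \leq \#A$.

\begin{proposition}\label{prop:count}
Let $A \subseteq \Z_N^d$ be sparse, let $M \geq 4\pi d \, \#A / \eta$ and let $0 < r < 1$. There exists $\kappa \in (0,1]$ with the following property. If $\Gamma \subseteq \R^{2d}$ satisfies $|V_{g_E} g_E(\gamma - \gamma')| < \kappa$ for all distinct $\gamma, \gamma' \in \Gamma$, then
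\[
\#(\Gamma \cap X) \leq p(A) q(A).
\]
\end{proposition}
\begin{proof}
Consider the compact set
\[
Z = \big\{ s/N + \theta : s \in \Z^d, \ \|s\|_\infty \leq N - 1, \ \|\theta\|_\infty \leq r/(NM) \big\} \subseteq (-1,1)^d.
\]
We claim that $\beta_j(u,\xi) \neq 0$ whenever $\|j\|_\infty \leq M-1$, $\|u\|_\infty \leq r$ and $\xi = s/N + \theta \in Z$. A geometric sum of length $L$ in the definition of $\beta_j$ can vanish only if $LN\theta_i$ is a nonzero integer, but $1 \leq L \leq M$ gives $|LN\theta_i| \leq r$. An integral can vanish only if $(1 - |u_i|)\xi_i$ is a nonzero integer, but $|\xi_i| < 1$. This proves the claim. By compactness, $\beta_j(u,\xi)$ has a minimum $c \in (0,1]$ on this range of parameters. Put $\kappa = c \min\{1, \eta/2\}$.

Let $\gamma \in \Gamma \cap X_k$ and $\gamma' \in \Gamma \cap X_{k'}$ be distinct, and suppose that $k - k' \equiv b - b' \pmod N$ for some $b, b' \in A$. Since $k, k', b, b' \in I_N$, we have $k - k' = b - b' + Nl$ with $\|l\|_\infty \leq 1$. Differences of elements of $I_{M-1}$ have norm at most $M - 2$. Therefore,
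\begin{equation}\label{eq:difference}
\gamma - \gamma' = (b - b' + Nj + u, \xi), \qquad \|j\|_\infty \leq M - 1, \quad \|u\|_\infty \leq r, \quad \xi \in Z.
\end{equation}

If $k \neq k'$, then $b \neq b'$, and Lemma \ref{lem:factor} gives $|V_{g_E} g_E(\gamma - \gamma')| \geq c \geq \kappa$, contrary to the assumption. So the set of indices $k$ with $\Gamma \cap X_k \neq \emptyset$ has no nonzero difference in $A - A$ modulo $N$. The corresponding translates $A + k$ are thus disjoint in $\Z_N^d$, and there are at most $p(A)$ of them.

It remains to show that $\#(\Gamma \cap X_k) \leq q(A)$. To each $\gamma \in \Gamma \cap X_k$, assign the unique $s(\gamma) \in I_N$ for which the frequency of $\gamma$ lies in $s(\gamma)/N + [0, r/(NM)]^d$. For distinct $\gamma, \gamma' \in \Gamma \cap X_k$, \eqref{eq:difference} holds with $b = b'$ and $\xi = s/N + \theta$, where $s = s(\gamma) - s(\gamma')$ and $\|\theta\|_\infty \leq r/(NM)$. Lemma \ref{lem:factor} gives $|\sum_{a \in A} e^{-2\pi i a \cdot \xi}| < \kappa/c \leq \eta/2$. On the other hand,
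\[
\bigg| \sum_{a \in A} e^{-2\pi i a \cdot \xi} - \widehat{\one_A}(s) \bigg| \leq 2\pi \sum_{a \in A} |a \cdot \theta| \leq \frac{2\pi d \, \#A}{M} \leq \frac{\eta}{2}.
\]
Hence $|\widehat{\one_A}(s)| < \eta$, which forces $\widehat{\one_A}(s) = 0$. The labels $s(\gamma)$ are therefore distinct and define characters that are pairwise orthogonal on $A$. Their number is at most $q(A)$.
\end{proof}

We can now prove the transference theorem, of which Theorem \ref{thm:main} is a special case.

\begin{theorem}\label{thm:transfer}
Let $d \geq 1$ and let $A_0$ be a nonempty subset of a finite abelian group generated by $d$ elements. There exists a finite union $E$ of integer translates of $[0,1)^d$ with the following properties.
\begin{enumerate}[(i)]
\item If $A_0$ is a tile, then $E$ is a tile. If $A_0$ is spectral, then $E$ is spectral.
\item If $A_0$ is not a tile or not spectral, then there exists $\varepsilon > 0$ such that no system $\pi(\Lambda) g$ with $\|g\| = 1$ and $\|g - g_E\| \leq \varepsilon$ is a frame with bounds in $[1 - \varepsilon, 1 + \varepsilon]$.
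\end{enumerate}
In particular, $E$ is a Gabor window if and only if $A_0$ is both a tile and spectral.
\end{theorem}
\begin{proof}
Let $A \subseteq \Z_N^d$ be the sparse set provided by Lemma \ref{lem:lift}. Choose $M \geq 4\pi d \, \#A/\eta$ so large that $(1 - 1/M)^d > 1 - N^{-d}$, and define $E$ by \eqref{eq:E}. Assertion (i) follows from Lemmas \ref{lem:lift} and \ref{lem:inherit}.

Under the hypothesis of (ii), the set $A$ is not a tile or not spectral, so $p(A) q(A) \leq N^d - 1$ by \eqref{eq:gap}. By \eqref{eq:volume} and the choice of $M$, we can fix $r < 1$ such that $|X| > p(A) q(A)$. Let $\kappa$ be as in Proposition \ref{prop:count}, and choose $\varepsilon > 0$ with
\begin{equation}\label{eq:epsilon}
\sqrt{\varepsilon} + 2\varepsilon < \kappa \qquad \text{and} \qquad (1 - \varepsilon) |X| > p(A) q(A).
\end{equation}
Suppose that $\pi(\Lambda) g$ is a frame as in (ii). Since $\varepsilon < 1$, Theorem \ref{thm:average} applies. By its first part and \eqref{eq:perturb}, any two distinct points $\gamma, \gamma'$ of a set $\Gamma \in \Omega(\Lambda)$ satisfy
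\[
|V_{g_E} g_E(\gamma - \gamma')| \leq \sqrt{\varepsilon} + 2\varepsilon < \kappa.
\]
Thus Proposition \ref{prop:count} applies to every set in the hull. If $\nu$ is an invariant probability measure on $\Omega(\Lambda)$, then the second part of Theorem \ref{thm:average} gives
\[
(1 - \varepsilon) |X| \leq \int_{\Omega(\Lambda)} \#(\Gamma \cap X) \, d\nu(\Gamma) \leq p(A) q(A),
\]
which contradicts \eqref{eq:epsilon}. This proves (ii). The last assertion follows because a spectral tile is a Gabor window.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Z_8^3$ contains a spectral set that is not a tile \cite{KM06b}, and there is a finite abelian group with three generators that contains a nonspectral tile \cite{FMM06}. For $d \geq 3$, apply Theorem \ref{thm:transfer} to these two sets and take the smaller value of $\varepsilon$. For $d = 2$, use instead the spectral nontile and the nonspectral tile in $\Z_{60} \times \Z_{12}$ constructed in \cite{Zh26}.
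\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
Assertion (i) is immediate from Theorem \ref{thm:transfer} with $d = 1$. In (ii), if all bounded tiles are spectral, then they are Gabor windows. Conversely, if all bounded tiles of $\R$ are Gabor windows, then Theorem \ref{thm:transfer} shows that all tiles of finite cyclic groups are spectral. By \cite{DL14b}, this implies that all bounded tiles of $\R$ are spectral.
\end{proof}

Theorem \ref{thm:sparse} corresponds to the case of equality in the averaged inequality, where the tiling is read off from a typical element of the hull.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Only the necessity requires proof. Let $E = A + Q$ and let $\pi(\Lambda) g_E$ be an orthonormal basis. After a translation, $A$ lies in $I_N$ and is sparse modulo $N$ for some large $N$. Lemma \ref{lem:factor} with $M = 1$ and $j = 0$ then shows that, for $k \in A - A$ and $u, \xi \in (-1,1)^d$,
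\begin{equation}\label{eq:zeros}
V_{g_E} g_E(k + u, \xi) = 0 \; \Longrightarrow \; k = 0 \quad \text{and} \quad \sum_{a \in A} e^{-2\pi i a \cdot \xi} = 0.
\end{equation}
For $\Gamma \in \Omega(\Lambda)$ and $k \in \Z^d$, set
\[
\Gamma_k = \Gamma \cap \big( (k + Q) \times Q \big), \qquad T(\Gamma) = \{k \in \Z^d : \Gamma_k \neq \emptyset\}.
\]
By Theorem \ref{thm:average}(i), $V_{g_E} g_E$ vanishes at all nonzero differences of $\Gamma$. Hence \eqref{eq:zeros} implies that the translates $A + k$, $k \in T(\Gamma)$, are disjoint, and that the frequencies of the points of $\Gamma_k$ give pairwise orthogonal exponentials on $A$. In particular, $\#\Gamma_k \leq \#A$.

For $m \in \Z^d$, let $Y_m = (m - A + Q) \times Q$. At most one of the sets $\Gamma_{m-a}$, $a \in A$, is nonempty, so
\[
\#(\Gamma \cap Y_m) = \sum_{a \in A} \#\Gamma_{m-a} \leq \#A = |Y_m|.
\]
By Theorem \ref{thm:average}(ii), the average of the left-hand side with respect to an invariant probability measure $\nu$ is at least $|Y_m|$. So for $\nu$-almost every $\Gamma$, equality holds for all $m \in \Z^d$. Fix such a $\Gamma$. Every $m$ lies in $A + T(\Gamma)$, so $T(\Gamma)$ is a tiling set for $E$. Moreover, some $\Gamma_k$ has $\#A$ points, and their frequencies form a set $\Sigma$ that gives an orthogonal basis of exponentials for $\ell^2(A)$. As in the proof of Lemma \ref{lem:inherit}, $\Sigma + \Z^d$ is a spectrum for $E$.
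\end{proof}

\begin{remark}
An explicit counterexample to Question \ref{q:IM} is
\[
E = \{0, 2e_1, \dots, 2e_5\} + 6 \, \{0, \dots, 404\}^5 + [0,1)^5 \subseteq \R^5.
\]
To see this, note that $A = \{0, 2e_1, \dots, 2e_5\} \subseteq \Z_6^5$ is sparse and lies in a subgroup of index $32$ isomorphic to $\Z_3^5$. There it is Tao's spectral set \cite{Ta04}, so $E$ is spectral and $q(A) = 6$. Counting in each coset gives $p(A) \leq 32 \lfloor 243/6 \rfloor$, whence $p(A) q(A) \leq \frac{80}{81} \, 6^5$. The values of $\widehat{\one_A}$ are Eisenstein integers, so $\eta \geq 1$. Thus $M = 405$ satisfies both $M \geq 4\pi d \, \#A/\eta$ and $(1 - 1/M)^5 > 80/81$. Therefore $|X| > p(A) q(A)$ for $r$ close to one, and the proof of Theorem \ref{thm:transfer}(ii) applies.
\end{remark}

\end{document}
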